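\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\FS}{\operatorname{FS}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention*}{Convention}

\begin{document}

\title[A short proof of a completeness theorem]{A short proof of a completeness theorem of Bergelson and Simmons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergelson and Simmons ('17) found a general condition under which the sums of distinct elements of a set $A\subseteq\N$ miss only finitely many positive integers. Their proof rests on the piecewise Bohr structure of sumsets and on the theory of closed subgroups of tori. We give a short, self-contained proof which needs neither. It estimates one coefficient of one polynomial in two ways, using only Parseval's identity for roots of unity and the Bolzano--Weierstrass theorem.
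\end{abstract}
\maketitle

\section{Introduction}

Given $A\subseteq\N=\{1,2,\ldots\}$, write
\[
\FS(A)=\Big\{\sum_{n\in F}n : F\subseteq A,\ 0<\#(F)<\infty\Big\},
\]
and given $\alpha\in\T=\R/\Z$, write $\|\alpha\|$ for its distance to $0$. The aim of this note is to reprove, by elementary means, a criterion for the following property.

\begin{definition}
We say that $A$ is \emph{complete} if only finitely many positive integers lie outside $\FS(A)$.
\end{definition}

A set can fail to be complete in three simple ways. It may be too sparse, as the powers of $3$ are. It may face a congruence obstruction, as the even numbers do. Or it may satisfy $\sum_{n\in A}\|n\alpha\|<1/2$ for some irrational $\alpha$, in which case $\FS(A)\alpha$ avoids an arc of $\T$. Cassels used the circle method to show that sufficiently strong hypotheses against these obstructions imply completeness:

\begin{theorem}[{\cite[Theorem I]{Cassels}}]
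If $\#(A\cap(N,2N])/\log\log N\to\infty$, and if $\sum_{n\in A}\|n\alpha\|^2$ diverges for each nonzero $\alpha\in\T$, then $A$ is complete.
\end{theorem}

The criterion of Bergelson and Simmons has one hypothesis for each obstruction. It applies to much thinner sets, such as suitable finite unions of geometric progressions, and it is the source of the completeness results of \cite{BS}.

\begin{maintheorem}[{\cite[Theorem 2.1]{BS}}]
\label{maintheorem}
Suppose that $A\subseteq\N$ is the disjoint union of infinite sets $B_1,B_2,B_3$ and a set $C$, with the following properties:
\begin{itemize}
\item[(I)] There is $g\in\N$ such that for $i=1,2,3$ and all $n\in B_i$,
\begin{equation}
\label{growth}
n\leq g+\sum\{m\in B_i:m<n\}.
\end{equation}
\item[(II)] The series $\sum_{n\in C}\|n\alpha\|$ diverges whenever $\alpha\in\T$ is irrational.
\item[(III)] For each $q\in\N$, every residue class modulo $q$ meets $\FS(C)$.
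\end{itemize}
Then $A$ is complete.
\end{maintheorem}

That the sets $B_i$ are infinite is assumed tacitly in \cite{BS}, and explicitly in the restatement in \cite[\S2]{Fan}. The assumption cannot simply be dropped:

\begin{example}
Take $B_i=\{i\}$ and $C=\{10^k,10^k+1:k\in\N\}$. Then (I) is trivial, and (II) holds because $\|10^k\alpha\|+\|(10^k+1)\alpha\|\geq\|\alpha\|$. Choosing one element from each of the first $q$ pairs gives $q+1$ consecutive sums, so (III) holds too. But $\FS(A)$ has at most $2^{2k+1}$ elements below $10^k$.
\end{example}

\subsection{Earlier proofs}
The argument in \cite{BS} brings in the four sets successively. By a lemma of Burr and Erd\H{o}s \cite{BurrErdos}, each $\FS(B_i)$ has bounded gaps. By a theorem of Bergelson, Furstenberg, and Weiss \cite[Theorem I]{BFW}, the sum $\FS(B_1)+\FS(B_2)$ is then piecewise Bohr: along some arbitrarily long intervals, it contains the times at which a rotation of a torus $\T^d$ visits an open set. Next, the tails of $C$ are shown to determine a closed subgroup of $\T^d$. An analysis of this subgroup through its characters, followed by a covering argument, shows that adding $\FS(C)$ produces arbitrarily long intervals. Finally $\FS(B_3)$ fills in the rest.

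Recent refinements keep this order. Fan \cite[\S2]{Fan}, in his solution of a conjecture of Erd\H{o}s, dispenses with $B_3$ under additional hypotheses on $C$. One case of his theorem follows the argument just described, and the other obtains the long intervals from an ergodic-theoretic sumset theorem of Griesmer \cite[Theorem 1.4]{Griesmer}. Guo \cite[Lemma 3.1]{Guo} proves a variant for arithmetic progressions, again through \cite{BFW} and subgroups of $\T^d$. We do not reprove these refinements here.

\subsection{The present proof}
We use $B_1,B_2,B_3$ simultaneously, and we never look for long intervals. With three dense summands, the number of representations of a single integer can be estimated directly: two summands are controlled in mean square, and the third has only boundedly many large Fourier coefficients. So no structure theorem for sumsets is needed. Moreover, all that is then asked of $C$ is to make an exponential sum small at finitely many points. This can be done one point at a time, so the torus $\T^d$ and its subgroups disappear as well.

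The individual devices are not new. Bounding the number of large Fourier coefficients by Parseval's identity is the method of Bogolyubov \cite{Bogolyubov}, applied to three summands by Freiman, Halberstam, and Ruzsa \cite{FHR}. In Lemma \ref{lemmaaverage}, the choice of a sum $n$ with $\|n\alpha\|\geq1/4$ comes from \cite[Claim 2.14]{BS}, and products of factors $(1+z^n)/2$ over disjoint blocks of $C$ are used by Fan \cite[\S2]{Fan} to build equidistributed measures. Our contribution is to combine these devices so that the theorems of \cite{BFW,Griesmer} can be bypassed.

\medskip
{\bf Outline of the paper.} Section \ref{sectionproof} contains one lemma about the sets $B_i$, one lemma about $C$, and then the proof of Theorem \ref{maintheorem}. It does not depend on any of the works cited.

\section{Proof of the completeness theorem}
\label{sectionproof}

The first lemma is that of Burr and Erd\H{o}s. We prove it by the usual induction, as in \cite[Lemma 2.2]{Guo}.

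\begin{lemma}[{\cite[Lemma 3.2]{BurrErdos}}]
\label{lemmagaps}
Let $B_i$ be an infinite set satisfying \eqref{growth}, and let $S_i=\FS(B_i)\cup\{0\}$. Then every integer $n\geq0$ has the form $s+t$ with $s\in S_i$ and $0\leq t<g$. Consequently $\#(S_i\cap[0,x])\geq x/g$ for all $x\geq0$.
\end{lemma}

\begin{proof}
List $B_i$ as $b_1<b_2<\cdots$, and let $\sigma_k=b_1+\cdots+b_k$. We show by induction on $k$ that if $0\leq n<\sigma_k+g$, then $s$ can be taken to be the sum of a subset of $\{b_1,\ldots,b_k\}$. For $k=0$ take $s=0$. For $k\geq1$, either $n<\sigma_{k-1}+g$ and the inductive hypothesis applies to $n$, or $n\geq\sigma_{k-1}+g\geq b_k$ and it applies to $n-b_k$. Since $\sigma_k\to\infty$, this covers every $n$. The last assertion follows because each $s$ serves at most $g$ values of $n$, all of them $\geq s$.
\end{proof}

\begin{convention*}
A \emph{$C$-average} is a polynomial $Q(z)$ which is a convex combination of monomials $z^m$ with $m\in\FS(C)$. In particular, $|Q|\leq1$ on the unit circle.
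\end{convention*}

\begin{lemma}
\label{lemmaaverage}
Let $C$ satisfy \textup{(II)} and \textup{(III)}, let $Z$ be a finite subset of the unit circle with $1\notin Z$, and let $\epsilon>0$. Then some $C$-average $Q$ satisfies $|Q|<\epsilon$ on $Z$.
\end{lemma}

\begin{proof}
Choose $q$ so that $\zeta^q=1$ for every root of unity $\zeta\in Z$. By (III), there is a complete system of residues $m_1,\ldots,m_q\in\FS(C)$ modulo $q$. The $C$-average $(z^{m_1}+\cdots+z^{m_q})/q$ vanishes at all roots of unity in $Z$, and we start from it.

Any other point of $Z$ is $\zeta=e^{2\pi i\alpha}$ with $\alpha$ irrational. Let $Q$ be the current $C$-average. For each $c\in C$ with $c>\deg Q$, represent $c\alpha$ by a number in $[-1/2,1/2]$. By (II), either the positive or the negative representatives have a divergent sum. Add up representatives of that sign until the total first has absolute value at least $1/4$. This absolute value is then at most $3/4$, so the sum $n$ of the corresponding elements $c$ satisfies $\|n\alpha\|\geq1/4$. Now replace $Q$ by
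\[
Q(z)\,\frac{1+z^n}{2}.
\]
This is again a $C$-average, since the exponents of $Q$ involve only elements of $C$ up to $\deg Q$, while $n$ involves only larger ones. The replacement does not increase $|Q|$ anywhere on the unit circle, and it multiplies $|Q(\zeta)|$ by $|\cos(\pi n\alpha)|\leq1/\sqrt2$. Finitely many such replacements for each $\zeta$ give the result.
\end{proof}

\subsection{Proof of Theorem \ref{maintheorem}}
Suppose that infinitely many $N\in\N$ lie outside $\FS(A)$. From now on $N$ denotes such an integer. Let $S_i=\FS(B_i)\cup\{0\}$. As $B_1,B_2,B_3,C$ are disjoint,
\begin{equation}
\label{missing}
N\notin S_1+S_2+S_3+\FS(C).
\end{equation}
Put
\[
\epsilon=\frac1{20g^3},\qquad
W(z)=(1+z+\cdots+z^{g-1})-g,\qquad
P_i(z)=\sum_{s\in S_i,\ s<N}z^s .
\]
Only the polynomials $P_i$ depend on $N$. On the unit circle $|P_i|\leq N$ and $|W|\leq2g$, and we have $W(1)=0$. Let $\Omega_N$ be the set of $4N$th roots of unity. Parseval's identity gives
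\begin{equation}
\label{parseval}
\frac1{4N}\sum_{z\in\Omega_N}|P_i(z)|^2=\#(S_i\cap[0,N))\leq N .
\end{equation}

\medskip
{\bf Step 1: Choosing $Q$ and $N$.}
By \eqref{parseval}, the set
\[
\Lambda_N=\{z\in\Omega_N:|P_3(z)|\geq\epsilon N\}
\]
has at most $4/\epsilon^2$ elements. Passing to a subsequence of the integers $N$, we may assume that $\Lambda_N=\{z_{N,1},\ldots,z_{N,k}\}$ with $k$ fixed, and that each $z_{N,j}$ converges to a point $\zeta_j$ as $N\to\infty$. Lemma \ref{lemmaaverage} provides a $C$-average $Q$ with $|Q(\zeta_j)|<\epsilon$ whenever $\zeta_j\neq1$. Since $W(1)=0$, we have $|QW|<2g\epsilon$ at every $\zeta_j$. By continuity, the same inequality holds on $\Lambda_N$ for all large $N$ in the subsequence. Fix such an $N$ with $N\geq3\deg Q+g$. Then
\begin{equation}
\label{uniform}
|P_3QW|\leq2g\epsilon N\quad\text{on }\Omega_N .
\end{equation}
Indeed, on $\Lambda_N$ we have $|P_3|\leq N$ and $|QW|<2g\epsilon$, while on the rest of $\Omega_N$ we have $|P_3|<\epsilon N$ and $|QW|\leq2g$.

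We now estimate the coefficient $r$ of $z^N$ in the polynomial $R=P_1P_2P_3QW$.

\medskip
{\bf Step 2: An upper bound for $r$.}
Since $\deg R<4N$, the number $r$ is the mean of $z^{-N}R(z)$ over $\Omega_N$. So by \eqref{uniform}, the Cauchy--Schwarz inequality, and \eqref{parseval},
\begin{equation}
\label{upper}
r\leq2g\epsilon N\cdot\frac1{4N}\sum_{z\in\Omega_N}|P_1(z)P_2(z)|
\leq2g\epsilon N^2=\frac{N^2}{10g^2}.
\end{equation}

\medskip
{\bf Step 3: A lower bound for $r$.}
By \eqref{missing}, the monomial $z^N$ does not occur in $P_1P_2P_3Q$, so the term $-g$ of $W$ contributes nothing to $r$. Hence $r$ is a convex combination, over the exponents $m$ of $Q$, of the numbers of solutions of
\[
s_1+s_2+s_3+t=N-m,\qquad s_i\in S_i\cap[0,N),\quad 0\leq t<g.
\]
Each such $m$ satisfies $1\leq m\leq N/3$. If $s_2\in S_2$ and $s_3\in S_3$ are both at most $N/3$, then $0\leq N-m-s_2-s_3<N$, so Lemma \ref{lemmagaps} supplies $s_1$ and $t$ completing a solution. By the same lemma, there are at least $N/(3g)$ choices for each of $s_2$ and $s_3$. Therefore
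\[
r\geq\frac{N^2}{9g^2},
\]
which contradicts \eqref{upper}. Thus $A$ is complete. \qed

\begin{thebibliography}{9}

\bibitem{BFW}
V.~Bergelson, H.~Furstenberg, and B.~Weiss, \emph{Piecewise-Bohr sets of integers and combinatorial number theory}, Topics in discrete mathematics, Algorithms Combin., vol.~26, Springer, Berlin, 2006, pp.~13--37.

\bibitem{BS}
V.~Bergelson and D.~Simmons, \emph{New examples of complete sets, with connections to a Diophantine theorem of Furstenberg}, Acta Arith. \textbf{177} (2017), no.~2, 101--131.

\bibitem{Bogolyubov}
N.~N. Bogolyubov, \emph{Sur quelques propri\'et\'es arithm\'etiques des presque-p\'eriodes}, Ann. Chaire Phys. Math. Kiev \textbf{4} (1939), 185--205.

\bibitem{BurrErdos}
S.~A. Burr and P.~Erd\H{o}s, \emph{Completeness properties of perturbed sequences}, J. Number Theory \textbf{13} (1981), no.~4, 446--455.

\bibitem{Cassels}
J.~W.~S. Cassels, \emph{On the representation of integers as the sums of distinct summands taken from a fixed set}, Acta Sci. Math. (Szeged) \textbf{21} (1960), 111--124.

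\bibitem{Fan}
S.~Fan, \emph{Strongly complete sets and a conjecture of Erd\H{o}s}, preprint, 2026, arXiv:2607.14071.

\bibitem{FHR}
G.~A. Freiman, H.~Halberstam, and I.~Z. Ruzsa, \emph{Integer sum sets containing long arithmetic progressions}, J. London Math. Soc. (2) \textbf{46} (1992), no.~2, 193--201.

\bibitem{Griesmer}
J.~T. Griesmer, \emph{Sumsets of dense sets and sparse sets}, Israel J. Math. \textbf{190} (2012), 229--252.

\bibitem{Guo}
A.~Guo, \emph{A solution to a problem of Burr and Erd\H{o}s on perturbed sequences}, preprint, 2026, arXiv:2612.09355.

\end{thebibliography}

\end{document}
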